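\documentclass{amsart}
\usepackage{amssymb}

\def\h{\hbar}
\def\p{\partial}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\sD}{\mathsf D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bt}{\mathbf t}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Completeness of Virasoro constraints]
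{Gromov -- Witten invariants and completeness of Virasoro constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The total descendent potential of a projective manifold with semisimple
quantum cohomology is annihilated by the Virasoro operators. We ask which
other quantized hamiltonians annihilate it. We prove that every quadratic
constraint is a linear combination of the Virasoro operators, and that in the
equivariant theory of $\CC P^n$ only the string equation survives. For
targets of even complex dimension we determine the local constraints of all
degrees, a class modeled on the $W$-constraints of simple singularities. They
are the non-negative modes of normally ordered products of the Virasoro field
and its derivatives. In particular, $\CC P^2$ has no $W$-constraints beyond
these. Constraints of higher degree in odd dimensions, and non-semisimple
targets, are not classified.
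\end{abstract}

\maketitle

{\large \bf 1. The total descendent potential.}

\medskip

Let $X$ be a connected complex projective manifold of dimension $n$ without
odd cohomology. Put $H=H^*(X;\CC)$ and $N=\dim H$, and let $(\cdot,\cdot)$ be
the Poincar\'e form. As in \cite{Gi}, the {\em total descendent potential} is
\[ \D=\exp\sum_g \h^{g-1}\F^g,\qquad
\F^g=\sum_{m,d}\frac{Q^{\omega\cdot d}}{m!}\int_{[X_{g,m,d}]}
\prod_{i=1}^m\Big(\sum_k (\operatorname{ev}_i^*t_k)\psi_i^k\Big). \]
Here $\omega$ is an ample integral class; by the divisor equation, one Novikov
variable is enough. We write $\bt(z)=\sum t_kz^k$ and regard $\D$ as a formal
function of $\bq(z)=\bt(z)-z$.

Let $\bullet$ be the quantum product at the formal point
$t=\sum t^{\al}\phi_{\al}$, and $E$ the Euler field. Let $\mu$ act on
$H^{2k}(X)$ by $k-n/2$, and let $\rho$ be the cup-product with $c_1(X)$.
To a self-adjoint operator $\U$ on $H$ we assign the differential operator
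\[ \sD_{\U}=z^2\p_z+z(\mu+1/2)+\U . \]
The genus $0$ two-point descendents form a series $S=1+S_1/z+\dots$ over
$\CC[[Q,t]]$ with $S^*(-1/z)S(1/z)=1$. It has the standard properties
\begin{equation}\label{S1}
z\p_{\al}S=(\phi_{\al}\bullet)S,\qquad
zQ\p_QS=(\omega\bullet)S-S\omega,\qquad S|_{Q=0}=e^{t/z},
\end{equation}
\begin{equation}\label{S2}
S\,\sD_{\rho}\,S^{-1}=\sD_{E\bullet} .
\end{equation}
The total ancestor potential $\A_t$ is related to $\D$ by
$\D=e^{F^1(t)}\hat S^{-1}\A_t$ (\cite{Gi}, 5.1).

Let $K$ be the field of Puiseux series in $Q$ over the algebraic closure of
the fraction field of $\CC[[t]]$. We call $X$ {\em semisimple} if the algebra
$(H\otimes K,\bullet)$ is semisimple. The eigenvalues $u^1,\dots,u^N$ of
$E\bullet$ are then canonical coordinates, and so are distinct. Let $U$ be the
diagonal matrix with these entries, and $\Psi$ an orthonormal eigenbasis.

\medskip

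{\bf 1.1. Theorem} (Givental \cite{Gi}, Teleman \cite{Te}).
{\em Let $X$ be semisimple, and let $R=1+R_1z+\dots$ be the symplectic series
defined by
\begin{equation}\label{R}
\sD_{E\bullet}\,\Psi R=\Psi R\,(z^2\p_z+z/2+U).
\end{equation}
Then, up to a constant factor, $\A_t=\hat\Psi\hat R\,\T$, where $\T$ is the
product of $N$ Witten -- Kontsevich tau-functions.}

\medskip

{\bf 1.2.} {\em Remark.} Odd cohomology vanishes automatically when the even
part of quantum cohomology is generically semisimple \cite{HMT}.

\bigskip

{\large \bf 2. Polynomial hamiltonians and constraints.}

\medskip

Equip $\HH=H((1/z))$ with the symplectic form
$\Omega(f,g)=\Res\,(f(-z),g(z))$. Throughout, $\Res$ means the coefficient of
the power $-1$ of the variable. We put $\HH_+=H[z]$ and use Darboux
coordinates
\[ f=\sum_{k\geq0} q_kz^k+\sum_{k\geq0} p_k(-z)^{-k-1}. \]
Give the components of $q_k$ and $p_k$ the weights $k$ and $-k-1$.
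A {\em hamiltonian} is a possibly infinite $\CC$-linear combination $\Phi$ of
monomials whose degrees are bounded above and whose weights are bounded below.
It defines a polynomial function on $\HH$. Its quantization $\hat\Phi$ is
obtained by the substitution $q\mapsto q/\sqrt\h$, $p\mapsto\sqrt\h\,\p_q$,
with derivatives written on the right. The bound on weights ensures that
$\hat\Phi$ acts on formal functions. We call $\Phi$, or $\hat\Phi$, a
{\em constraint} if $\hat\Phi\D=0$.

Quadratic hamiltonians have the form $\Omega(Lf,f)/2$, where $L$ is an
infinitesimal symplectic transformation raising the degree in $z$ by a bounded
amount. We denote the quantization by $\hat L$, and call $L$ a {\em symmetry}
of a potential $Z$ if $Z^{-1}\hat LZ$ does not depend on $\bt$. Up to signs
and additive constants, quantization respects commutators and conjugation by
$S$ and $R$ (see \cite{Gi,CGT}).

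The {\em Virasoro operators} are
\[ L_m=z^{-1}\sD_{\rho}^{\,m+1},\qquad m\geq -1. \]
Since $[z^{-1},\sD_{\rho}]=1$, they satisfy $[z^{-1},L_m]=(m+1)L_{m-1}$.

\medskip

{\bf 2.1. Theorem} \cite{Gi,Te}. {\em If $X$ is semisimple, then
$(\hat L_m+\kappa\,\delta_{m,0})\D=0$ for all $m\geq-1$, where $\kappa$ is a
rational number.}

\medskip

{\bf 2.2.} {\em Remark.} This is the semisimple case of the Virasoro
conjecture \cite{EHX}. A proof for all projective manifolds is proposed in the
preprint \cite{LW}; we do not use it.

\medskip

Let $\LL\subset\HH$ be the graph of $d\F^0$. If $\Phi_d$ is the part of top
degree $d$ in $\Phi$, then the coefficient of $\h^{-d/2}$ in
$\D^{-1}\hat\Phi\D$ is $\Phi_d|_{\LL}$. Thus the top part of a constraint
vanishes on $\LL$. We will use this through the next lemma. Write
$\Phi'(f)=d\Phi_f(z^{-1}f)$, and let $\Phi^{(j)}$ be the $j$-th iterate of
this operation.

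\medskip

{\bf 2.3. Lemma.} {\em Suppose a hamiltonian $\Phi$ is constant on $\LL$.
Then for all $j\geq0$
\[ d\Phi^{(j)}_f(g)=0\qquad\text{whenever}\quad
f\in S^{-1}z\HH_+,\ \ g\in S^{-1}\HH_+ . \]}

{\em Proof.} The case $j=0$ is the familiar ruling of $\LL$ \cite{CG}.
Namely, $S$ maps $\LL$ to the graph of the differential of the genus $0$
ancestor potential. As $\dim\M_{0,m}=m-3$, each monomial of that potential has
degree at least $3$ in $t_0$. So its graph contains the germ of $z\HH_+$ at
$-z$, and has tangent space $\HH_+$ there. The identity holds on this germ, and
it is polynomial in $f$.

Now put $f=S^{-1}f_0$, $g=S^{-1}g_0$ and differentiate the identity in the
direction of the unit class. By (\ref{S1}) the derivative of $S^{-1}$ is
$-z^{-1}S^{-1}$, so the identity for $j$ gives the one for $j+1$. \qed

\bigskip

{\large \bf 3. The Witten -- Kontsevich tau-function.}

\medskip

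{\bf 3.1. Lemma.} {\em Let $B(z)\in\End(K^N)((z))$ be a symmetry of $\T$.
Then $zB$ is a diagonal matrix independent of $z$.}

\medskip

{\em Proof.} The genus $0$ part of $\ln\T$ lies in the cube of the ideal
$(q_0)$, so on its graph all $p_k$ lie in $(q_0)^2$. Hence the quadratic form
$\Omega(B\bq,\bq)$ is constant modulo $(q_0)^2$, and so depends on $q_0$ only.
This means that $B$ has at most a simple pole.

Let $e_i$ be the projection to the $i$-th axis. By the string equation
$e_i/z$ is a symmetry of $\T$, and therefore so is $(\ad e_i/z)^jB$. For
$k\neq i$ its $(i,k)$-entry is $z^{-j}B_{ik}$. This has at most a simple pole
for every $j$, so $B$ is diagonal.

The factors of $\T$ depend on separate variables. Hence each entry $B_{ii}$ is
a symmetry of the tau-function $\tau$ itself. Being infinitesimally symplectic,
it is odd: $B_{ii}=\sum_{k\geq0}b_kz^{2k-1}$. The term $b_0/z$ annihilates
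$\tau$. For $k\geq1$, Mumford's formula (\cite{FP}; \cite{Gi}, 4.1) says that
$\tau^{-1}(z^{2k-1})\hat{\ }\,\tau$ is a non-zero multiple of the generating
function for descendent integrals of $ch_{2k-1}$ of the Hodge bundle. By a
dimension count, only $k=g$ contributes to the coefficient of
$\h^{g-1}t_{g-1}$. That coefficient is a non-zero multiple of
\[ b_g\int_{\M_{g,1}}\psi_1^{g-1}\,ch_{2g-1}. \]
The integral does not vanish: $ch_{2g-1}$ is a non-zero multiple of
$\la_g\la_{g-1}$, and $\int\psi_1^{g-1}\la_g\la_{g-1}$ is a non-zero multiple
of the $2g$-th Bernoulli number \cite{Fa}. So $b_g=0$ for all $g\geq1$. \qed

\bigskip

{\large \bf 4. Quadratic constraints.}

\medskip

{\bf 4.1. Theorem.} {\em Let $X$ be semisimple. Every constraint of degree at
most $2$ is a finite linear combination of the operators
$\hat L_m+\kappa\,\delta_{m,0}$, $m\geq-1$.}

\medskip

We do not assume that the constraint comes from a differential operator in
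$z$. This is proved first, and does not need semisimplicity.

\medskip

{\bf 4.2. Lemma.} {\em If $L$ is a symmetry of $\D$, then $SLS^{-1}$ is a
finite sum $\sum_{m\geq-1}z^ma_m(z\p_z)$, where $a_m$ is a matrix polynomial
of degree at most $m+1$. In particular, $(\ad z^{-1})^rL=0$ for some $r$.}

\medskip

{\em Proof.} Define matrix functions $a_m$ on $\ZZ$ by
$SLS^{-1}(z^kv)=\sum_m z^{k+m}a_m(k)v$. They vanish for large $m$. The
operation $\ad z^{-1}$ lowers $m$ by $1$ and replaces $a(k)$ by
$\Delta a(k)=a(k)-a(k-1)$. By 2.3, every $(\ad z^{-1})^j(SLS^{-1})$ maps
$z\HH_+$ into $\HH_+$. Thus
\[ \Delta^ja_m(k)=0\qquad\text{for } k\geq1,\ \ j>k+m. \]
By Newton's interpolation formula, for each $k\geq1$ the function $a_m$ agrees
on $(-\infty,k]$ with a polynomial of degree at most $k+m$. These polynomials
agree at infinitely many points, so they all coincide with the one for $k=1$.
\qed

\medskip

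{\bf 4.3. Lemma.} {\em Let $X$ be semisimple. A matrix polynomial
$B(z)\in\End(H\otimes K)[z]$ commuting with $\sD_{E\bullet}$ is a scalar
independent of $z$.}

\medskip

{\em Proof.} Let $\mathcal E$ be the algebra of such polynomials. In the basis
$\Psi$ they are the solutions of $z^2B'+z[\mu,B]+[U,B]=0$. If $B_kz^k$ is the
lowest term of $B$, then $B_k$ is diagonal and
$kB_k+[\mu,B_k]+[U,B_{k+1}]=0$. The diagonal entries of this equation give
$k=0$. So $B\mapsto B(0)$ embeds $\mathcal E$ into the algebra of operators of
quantum multiplication. Hence $\mathcal E$ is commutative and spanned by
idempotents. It remains to show that an idempotent $\Pi\in\mathcal E$ is $0$
or $1$.

Put $\Pi_0=S^{-1}\Pi S$. By (\ref{S2}) it commutes with $\sD_{\rho}$. Let
$\delta$ be one of the derivations $\p_{\al}$ or $Q\p_Q-\ad(\omega/z)$. Since
$\omega/z$ commutes with $\sD_{\rho}$, so does $\delta\Pi_0$. By (\ref{S1}),
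the operator $\Pi_1=S(\delta\Pi_0)S^{-1}$ equals
\[ \p_{\al}\Pi-z^{-1}[\phi_{\al}\bullet,\Pi]\qquad\text{or}\qquad
Q\p_Q\Pi-z^{-1}[\omega\bullet,\Pi]. \]
It has no pole, because $\Pi(0)$ commutes with quantum multiplication. So
$\Pi_1\in\mathcal E$. Differentiating $\Pi_0^2=\Pi_0$ gives
$\Pi_1=2\Pi\,\Pi_1$, whence $\Pi_1=0$.

Thus $\p_{\al}\Pi_0=0$ and $Q\p_Q\Pi_0=z^{-1}[\omega,\Pi_0]$. The operator
$\ad\omega$ is nilpotent, while $Q\p_Q$ acts diagonally on Puiseux series.
Therefore $\Pi_0$ has coefficients in $\CC$, and we may put $Q=0$ in
$\Pi=S\Pi_0S^{-1}$. We find that $e^{t/z}\Pi_0e^{-t/z}$ is polynomial in $z$.
The terms of order $0$ and $1$ in $t$ show that $\Pi_0$ is polynomial and that
$\Pi_0(0)$ commutes with the cup-product. So $\Pi_0(0)$ is multiplication by
an idempotent of the local algebra $H^*(X)$, that is, by $0$ or $1$. An
idempotent polynomial vanishing at $z=0$ is zero, so $\Pi_0=0$ or $\Pi_0=1$.
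\qed

\medskip

{\em Proof of Theorem 4.1.} The linear part of a constraint produces the odd
powers of $\sqrt\h$, and so is itself a constraint. By 2.3 it vanishes on
$z^{-j}S^{-1}\HH_+$ for all $j$, hence it is zero. It remains to show that a
symmetry $L$ of $\D$ is a combination of the $L_m$.

Suppose first that $L$ commutes with $z$. By 4.2, $B=zSLS^{-1}$ is a matrix
polynomial. By 1.1, $(\Psi R)^{-1}(B/z)\Psi R$ is a symmetry of $\T$. By 3.1,
$B=\Psi R\,b\,(\Psi R)^{-1}$ with $b$ diagonal and independent of $z$. By
(\ref{R}), $B$ commutes with $\sD_{E\bullet}$, and by 4.3 it is a scalar. So
$L$ is a multiple of $L_{-1}$.

In general we use induction on the number $r$ in 4.2. The commutator
$[z^{-1},L]$ is a symmetry with smaller $r$, so it equals $\sum c_mL_m$. Then
$L-\sum c_mL_{m+1}/(m+2)$ is a symmetry commuting with $z$. \qed

\medskip

{\bf 4.4.} {\em Remark.} All genera are needed in 4.1. The operator $z^{2k-1}$
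satisfies the constraint equation in every genus $g<k$, because $ch_{2k-1}$ of
the Hodge bundle vanishes there.

\bigskip

{\large \bf 5. Equivariant projective spaces.}

\medskip

Let the diagonal torus act on $\CC P^n$, $n>0$, with equivariant parameters
$\chi_0,\dots,\chi_n$. In this section hamiltonians have coefficients in the
field $\CC(\chi)$.

\medskip

{\bf 5.1. Theorem.} {\em Every symmetry of the equivariant total descendent
potential of $\CC P^n$ is a multiple of the string operator $1/z$.}

\medskip

{\em Proof.} The proofs of 2.3 and 4.2 apply unchanged. At $Q=0$, $t=0$ we
have $S=1$, so a symmetry $L$ is a differential operator with Laurent
polynomial coefficients. According to \cite{Gi}, 9.1, in the normalized basis
of fixed points the potential at $Q=0$ is proportional to
$(e^{\beta})\hat{\ }\,\T$. Here $\beta$ is the diagonal matrix with entries
\[ \beta_i(z)=\sum_{k\geq1}\frac{B_{2k}\,z^{2k-1}}{2k(2k-1)}
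\sum_{j\neq i}(\chi_j-\chi_i)^{1-2k}, \]
and $B_{2k}$ are the Bernoulli numbers. So $e^{-\beta}Le^{\beta}$ is a
symmetry of $\T$.

Suppose $L$ commutes with $z$. By 3.1, $L=b/z$ with $b$ constant and diagonal.
By 4.2 the series $SbS^{-1}=b+O(1/z)$ is polynomial, and so equals $b$. By
(\ref{S1}), $b$ commutes with quantum multiplication. At $t=0$, multiplication
by the hyperplane class has characteristic polynomial $\prod(P-\chi_i)-Q$,
which is irreducible over $\CC(\chi,Q)$. Hence $b$ has only one eigenspace.

If some symmetry does not commute with $z$, then repeated commutators with
$z^{-1}$ produce a symmetry $L$ with $[z^{-1},L]=z^{-1}$. So $L=l+B$, where
$l=z\p_z+1/2$ and $B$ is a Laurent polynomial. Since $l$ is a symmetry of
$\T$, so is
\[ e^{-\beta}Le^{\beta}-l=z\beta'+e^{-\beta}Be^{\beta}. \]
By 3.1, $B=b/z-z\beta'$. This is impossible, as $\beta$ has infinitely many
non-zero coefficients. \qed

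\bigskip

{\large \bf 6. Local hamiltonians.}

\medskip

From now on $n$ is even, so that $k+\mu+1/2$ is invertible for all $k\in\ZZ$.
Then $\sD=\sD_{\U}$ maps $z^kH[[1/z]]$ bijectively onto $z^{k+1}H[[1/z]]$.
Hence each $f\in\HH$ can be written uniquely as $\sum\sD^kv_k$ with
$v_k\in H$. We describe $f$ by either of the series
\[ \bv(\la)=\sum v_k\la^k,\qquad \bw(\la)=(\la-\U)^{-1}\bv(\la) \]
in $H((1/\la))$. Introduce
\[ \nabla=\p_{\la}+(\la-\U)^{-1}(\mu+1/2),\qquad
\lan\ba,\bb\ran=((\la-\U)\ba,\bb). \]
Since $\mu^*=-\mu$, the form $\lan\cdot,\cdot\ran$ is $\nabla$-flat.

\medskip

{\bf 6.1. Lemma.} {\em In terms of $\bw$, the operators $\sD$ and $z^{-1}$
become $\la$ and $\nabla$. The subspaces $z\HH_+$ and $\HH_+$ become $H[\la]$
and $(\la-\U)^{-1}H[\la]$. Finally,
\[ \Omega(z^{-1}f_1,f_2)=-\Res\,\lan\bw_1,\bw_2\ran . \]}

{\em Proof.} A constant $\bw=w$ corresponds to $f=z(\mu+1/2)w$. This describes
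$z\HH_+$, and shows that $z^{-1}$ agrees with $\nabla$ on constants. They
agree everywhere because $[z^{-1},\sD]=1$. The subspace $\HH_+$ consists of
polynomial $\bv$.

Both $z^{-1}$ and $z^{-1}\sD$ are infinitesimally symplectic, so $\sD$ is
self-adjoint for the symmetric form $\Omega(z^{-1}f_1,f_2)$. It therefore
suffices to check the last formula for $\bw_1=\la^kw$ and $f_2=v\in H$. The
coefficient of $z^0$ in $f_1$ is $\delta_{k,-1}w$, and both sides equal
$-\delta_{k,-1}(w,v)$. \qed

\medskip

{\bf 6.2.} {\em Definition.} Take $\U=\rho$. A hamiltonian is {\em local} if
it has the form
\[ \Phi=\Res F(\la,\bw,\bw',\bw'',\dots), \]
where $F$ is a differential polynomial with coefficients in $\CC((1/\la))$.
A {\em local field} is the series in $\la$ obtained by quantizing all
coefficients of such an $F$.

\medskip

Put $\Theta=\lan\bw,\bw\ran$. By 6.1, the hamiltonian of $L_m$ is
$-\Res\la^{m+1}\Theta/2$. We define $L_m=z^{-1}\sD_{\rho}^{m+1}$ for all
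integers $m$, and obtain the local field
\[ T(\la)=\kappa\la^{-2}+\sum_{m\in\ZZ}\hat L_m\la^{-m-2}. \]
For a field $Y$, let $Y_+$ and $Y_-$ be its parts with non-negative and
negative powers of $\la$, and set $:\!YZ\!:\ =Y_+Z+ZY_-$. A
{\em Virasoro composite} is an iterated product
\[ W=\ :\!T^{(j_1)}:\!T^{(j_2)}\cdots T^{(j_r)}\!:\,:\ ,\qquad r\geq1, \]
of derivatives of $T$.

\medskip

{\bf 6.3. Proposition.} {\em Each Virasoro composite $W$ is a local field, and
its part of top degree is $(-1/2)^r\Theta^{(j_1)}\cdots\Theta^{(j_r)}$. If $X$
is semisimple, then $\Res\la^kW$ is a constraint for every $k\geq0$.}

\medskip

{\em Proof.} Each coefficient of $Y_+Z$ or $ZY_-$ is a series of products in
which the weight of the left factor tends to $+\infty$. Such a series converges,
both as a normally ordered operator and after it is applied to a formal
function.

The coefficient $v_k$ is linear in $q$ for $k\geq0$, and linear in $p$ for
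$k<0$. By 6.1, the commutator of the quantizations of $\Res\,(\ba,\bv)$ and
$\Res\,(\bb,\bv)$ is, up to sign,
\[ \Res\,\big(\ba,\ (\la-\rho)\bb'+(\mu+1/2)\bb\big). \]
So the components of $\hat\bv(\la)$ are mutually local free fields, whose
contraction is rational with a pole on the diagonal only.

Let $Y,Z$ be local fields with Laurent polynomial coefficients. The field $T$
is of this kind, because $\rho$ is nilpotent. By Wick's theorem \cite{Ka},
$Y(\la_1)Z(\la)$ and $Z(\la)Y(\la_1)$ are the expansions, for $|\la_1|>|\la|$
and $|\la_1|<|\la|$, of one finite sum
$\sum_j(\la_1-\la)^{-j}N_j(\la_1,\la)$. Here each $N_j$ is a normally ordered
differential polynomial in $\hat\bv(\la_1)$ and $\hat\bv(\la)$. Divide by
$\la_1-\la$, subtract the two expansions and take the residue in $\la_1$:
\[ :\!YZ\!:\ =\sum_j\frac1{j!}\,\p_{\la_1}^jN_j\big|_{\la_1=\la}. \]
This is again a local field with Laurent polynomial coefficients. Contractions
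lower the degree, so its top part is the product of the top parts.

Theorem 2.1 says that $T_-\D=0$. Hence
$:\!T^{(j)}Z\!:\D=T^{(j)}_+Z\D$, and by induction $W\D$ contains no negative
powers of $\la$. \qed

\medskip

The converse is our main result.

\medskip

{\bf 6.4. Theorem.} {\em Let $X$ be semisimple and of even dimension. Every
local constraint is a finite linear combination of the operators
$\Res\la^kW$, where $k\geq0$ and $W$ is a Virasoro composite.}

\medskip

{\bf 6.5.} {\em Remark.} The connection $\nabla$ is Dubrovin's second
structure connection \cite{Du}. The components of $\hat\bw$ in a flat frame are
the twisted free bosons through which Dubrovin and Zhang \cite{DZ} express the
Virasoro operators. Bakalov and Milanov \cite{BM} proved that the potential of a
simple singularity is annihilated by the non-negative modes of a $W$-algebra
built from these bosons. Their operators are local in the sense of 6.2, and
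apart from the case $A_1$ they are not all Virasoro composites. Theorem 6.4
says that this phenomenon has no counterpart for $\CC P^2$, or for any
semisimple target of even dimension.

\bigskip

{\large \bf 7. Periods.}

\medskip

By (\ref{S2}), the operator $S$ intertwines the actions of $K((1/\la))$ on
$\HH$ defined by $\U=\rho$ and by $\U=E\bullet$. It therefore acts on $\bw$ by
an invertible matrix over $K((1/\la))$, which identifies the two connections
$\nabla$ and the two forms $\lan\cdot,\cdot\ran$. In particular, it preserves
locality and the series $\Theta$.

From now on $\U=E\bullet$. The field $K$ is algebraically closed, of
characteristic $0$ and of the cardinality of the continuum. We fix an
isomorphism $K\cong\CC$, which turns $\nabla$ into a complex rational
connection. Its finite singular points are eigenvalues of $\U$, and it is
regular singular at $\infty$.

Let $\fh$ be the space of flat sections near a base point. It carries the
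non-degenerate form $\lan\cdot,\cdot\ran$, which is preserved by the monodromy
group $\Gamma$. We write $y(\la)\in\fh$ for a section $\bw(\la)$ expressed in
the flat frame. Thus $\nabla$ becomes $d/d\la$, and $\Theta=\lan y,y\ran$.

Let $u$ be a simple eigenvalue of $\U$, with spectral projector $\pi$. The
residue of $\nabla$ at $u$ is $\pi(\mu+1/2)$. It has rank $1$ and trace $1/2$,
so the local exponents are $-1/2,0,\dots,0$. The local monodromy is thus the
reflection in a unit vector $\al\in\fh$, which we call a {\em root}. Take
orthonormal coordinates on $\fh$ with first axis $\al$. Then
\begin{equation}\label{loc}
\bw\ \text{is holomorphic at } u\quad\Longleftrightarrow\quad
\frac{y_1}{\sqrt{\la-u}},\ y_2,\ \dots,\ y_N\ \text{are holomorphic at } u .
\end{equation}
Let $\mathcal P_{\al}$ be the algebra of polynomials in
$y_1^2,y_2,\dots,y_N$ and their derivatives.

The following statement does not require semisimplicity.

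\medskip

{\bf 7.1. Proposition.} {\em Let $\Phi$ be a local hamiltonian which is
homogeneous of degree $d>0$ and vanishes on $\LL$. Then $\Phi$ is a finite sum
\[ \Phi=\sum_{k\geq0}\Res\,\la^kg_k(y,y',\dots), \]
where the $g_k$ are $\Gamma$-invariant differential polynomials with constant
coefficients. Moreover, $g_k\in\mathcal P_{\al}$ for every root $\al$.}

\medskip

{\em Proof.} (a) {\em A polynomial density.} Integration by parts gives
\[ d\Phi_{\bw}(\ba)=\Res\,\lan V(\bw),\ba\ran, \]
where $V$ is a vector-valued differential polynomial. Put
$G=\lan V(\bw),\bw\ran/d$. By Euler's identity, $\Phi=\Res G$. Define
\[ (\p V)(\bw)=\nabla(V(\bw))-dV_{\bw}(\nabla\bw),\qquad
(\p G)(\bw)=\frac{d}{d\la}G(\bw)-dG_{\bw}(\nabla\bw). \]
Flatness of the form gives $\p^jG=\lan\p^jV,\bw\ran/d$. It also shows that
replacing $\Phi$ by $\Phi'$ replaces $V$ by $-\p V$.

By 2.3 and 6.1, $\Res\,(\p^jV(\bw),\bv)=0$ for all $\bw,\bv\in H[\la]$. In other
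words, $\p^jV$ maps $H[\la]$ to $H[\la]$. Polarize $\p^jV$ and evaluate it on
vector monomials of increasing degrees. By induction, all its coefficients are
polynomial in $\la$. Hence every $\p^jG$, written in terms of
$\bw,\bw',\dots$, has polynomial coefficients.

(b) {\em The flat frame.} Write $G=G(\la;y,y',\dots)$. Its coefficients are
now multivalued holomorphic functions on the complement of the spectrum of
$\U$, and $\p$ simply differentiates them. Fix a branch near an eigenvalue
$u$. Let $\bw$ be holomorphic on a disc $|\la-u|<4r$ containing no other
eigenvalue. By (a), the functions $c_j=(\p^jG)(\bw)/j!$ are holomorphic on
this disc. For $|s|<|\la-u|\leq2r$, Taylor's formula gives
\[ G(\la+s;\,y(\la),y'(\la),\dots)=\sum_j c_j(\la)s^j . \]
Cauchy's inequality yields $|c_j|\leq Cr^{-j}$ on the circle $|\la-u|=2r$. By
the maximum principle the same bound holds inside the circle. The series
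therefore converges for $|\la-u|<2r$, $|s|<r$. We conclude that
\begin{equation}\label{two}
G(\nu;\,y(\la),y'(\la),\dots)\ \ \text{is holomorphic in } (\nu,\la)
\text{ near } (u,u).
\end{equation}

(c) {\em Dependence on $\nu$.} At a point $\la\neq u$ the jet of $y$ can be
prescribed arbitrarily by a polynomial $\bw$. So (\ref{two}) shows that every
branch of every coefficient of $G$ extends holomorphically to $u$. This holds
for all eigenvalues, so the coefficients are entire. They grow polynomially,
because $\infty$ is a regular singular point. Thus $G=\sum\la^kg_k$ is a finite
sum. Since $G$ is single-valued both in terms of $\bw$ and in terms of $y$,
each $g_k$ is $\Gamma$-invariant.

(d) {\em Dependence on $\la$.} Let $u$ be simple, with root $\al$, and put
$P=y_1^2$. The polynomial $g_k$ is invariant under the reflection in $\al$, and
$y_1^{(j)}/y_1\in\CC[P^{\pm1},P',\dots]$. Hence $g_k=h/P^m$ with
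$h\in\mathcal P_{\al}$. Suppose that $m>0$ and that $h$ is not divisible by $P$.
Choose holomorphic germs $P,y_2,\dots,y_N$ at $u$ with $P(u)=0$, $P'(u)\neq0$
and $h\neq0$ at $u$. By (\ref{loc}), they come from a holomorphic $\bw$. But
then $g_k$ has a pole at $u$, contrary to (\ref{two}). So
$g_k\in\mathcal P_{\al}$. \qed

\bigskip

{\large \bf 8. The monodromy group.}

\medskip

{\bf 8.1. Proposition.} {\em If $X$ is semisimple and of even dimension, then
$\Gamma$ is Zariski dense in the orthogonal group $O(\fh)$.}

\medskip

{\em Proof.} All eigenvalues of $\U$ are simple, so $\Gamma$ is generated by
reflections in $N$ roots $\al_1,\dots,\al_N$. If $X$ is a point there is
nothing more to prove. Assume $n>0$.

(a) {\em $\Gamma$ is irreducible.} A flat section orthogonal to all $\al_i$ is
entire, hence polynomial. If its degree is $k$, its leading coefficient is
killed by $k+\mu+1/2$. So the section is zero, and the $\al_i$ form a basis of
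$\fh$.

Given an invariant subspace, each $\al_i$ either lies in it or is orthogonal
to it. A proper non-zero invariant subspace therefore splits the basis into two
non-empty orthogonal parts. The projector onto the span of one part is a flat
single-valued endomorphism. It commutes with the reflections, so by (\ref{loc})
it is holomorphic at every eigenvalue, and hence polynomial in $\la$. By 6.1 it
defines an operator on $\HH$ which commutes with $z^{-1}$ and
$\sD_{E\bullet}$ and preserves $z\HH_+$. This is a non-scalar matrix polynomial
in $z$, contrary to 4.3.

(b) {\em $\Gamma$ is infinite.} First, $\rho\neq0$. Indeed, if $c_1(X)=0$, the
dimension formula shows that classes of positive degree form a nilpotent ideal
for the quantum product.

A formal equivalence between regular singular connections converges. So the
monodromy at $\infty$ can be computed with $\U=\rho$. Since $[\mu,\rho]=\rho$,
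the substitution $\bw=\la^{-\mu-1/2}x$ transforms $\nabla\bw=0$ into
\[ \la x'=-(1-\rho)^{-1}\rho\,(\mu+1/2)\,x . \]
The matrix on the right is nilpotent and non-zero. Hence the monodromy has
infinite order.

(c) {\em Density.} Let $\fg\neq0$ be the Lie algebra of the Zariski closure of
$\Gamma$. By (a) and Clifford's theorem, it acts semisimply on $\fh$. Identify
$\mathfrak{so}(\fh)$ with $\Lambda^2\fh$ by
$(a\wedge b)v=\lan b,v\ran a-\lan a,v\ran b$. If $\sigma$ is the reflection in
a root $\al$ and $\xi\in\fg$, then
$\sigma\xi\sigma-\xi=2\,\al\wedge\xi\al$. Thus
\begin{equation}\label{wedge}
\al\wedge\xi\al\in\fg .
\end{equation}
Choose $\al$ with $\fg\al\neq0$, and put $M=\CC\al+\fg\al$. For
$v,v'\in\fg\al$ we have $[\al\wedge v,\al\wedge v']=-v\wedge v'$, so
$\Lambda^2M\subset\fg$. The identity
$[\xi,\al\wedge v]=\xi\al\wedge v+\al\wedge\xi v$ then gives
$\al\wedge\xi v\in\fg$. Applying this element to $\al$, we get $\xi v\in M$.
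So $M$ is $\fg$-invariant.

The form on $M$ is non-degenerate. Indeed, its radical has a $\fg$-invariant
complement in $M$, which contains a vector $c$ with $\lan\al,c\ran=1$. For $r$
in the radical, $r=-(\al\wedge r)c$ lies in the complement, so $r=0$.

Let $\gamma$ be a root not orthogonal to $M$. Since $\dim M\geq2$, we can choose
$v,w,w'\in M$ with $\lan v,\gamma\ran=0$ and
$\lan w,\gamma\ran=\lan v,w'\ran=1$. Then $(v\wedge w)\gamma=v$, and
(\ref{wedge}) gives $\gamma\wedge v\in\fg$. Applying this element to $w'$ shows
that $\gamma\in M$. Hence $M$ is $\Gamma$-invariant. So $M=\fh$ and
$\fg=\mathfrak{so}(\fh)$. As $\Gamma$ contains a reflection, its closure is
$O(\fh)$. \qed

\medskip

{\bf 8.2.} {\em Remark.} Part (c) is a version of Deligne's alternative for
orthogonal monodromy groups (\cite{De}, 4.4). We have included the argument
because our roots are not assumed to form one orbit.

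\medskip

{\bf 8.3. Lemma.} {\em An $O(\fh)$-invariant element $g$ of $\mathcal P_{\al}$
is a polynomial in $\Theta,\Theta',\Theta'',\dots$}

\medskip

{\em Proof.} We use induction on the order $k$ of the highest derivative in
$g$. For $k=0$ the statement is the classical one about invariants of a vector.

Let $k>0$, and let $\eta$ be the gradient of $g$ with respect to $y^{(k)}$. The
variable $y_1^{(k)}$ enters $g$ only through
$(y_1^2)^{(k)}=2y_1y_1^{(k)}+\dots$ So $\lan\al,\eta\ran=0$ whenever
$\lan\al,y\ran=0$. By invariance, this holds for every unit vector $\al$.
Therefore $\eta$ is proportional to $y$ when $\lan y,y\ran\neq0$. It follows
that, with the lower derivatives fixed, $g$ depends on $y^{(k)}$ only through
$\Theta^{(k)}=2\lan y,y^{(k)}\ran+\dots$

The algebra $\mathcal P_{\al}$ is freely generated by $\Theta,y_2,\dots,y_N$
and their derivatives. In these generators $g$ does not involve
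$y_2^{(k)},\dots,y_N^{(k)}$. Thus $g=\sum_j h_j\,(\Theta^{(k)})^j$, where
$h_j\in\mathcal P_{\al}$ have order less than $k$. Such an expansion is unique,
so the $h_j$ are invariant, and the induction hypothesis applies to them. \qed

\medskip

{\em Proof of Theorem 6.4.} Let $\Phi$ be a local constraint of degree $d$. If
$d=0$, then $\Phi=0$. If $d>0$, its top part $\Phi_d$ vanishes on $\LL$. By 7.1,
8.1 and 8.3, $\Phi_d$ is a $K$-linear combination of the hamiltonians
\[ \Res\,\la^k\,\Theta^{(j_1)}\cdots\Theta^{(j_r)},\qquad k\geq0,\quad 2r=d. \]
In the original coordinates on $\HH$, both $\Phi_d$ and these hamiltonians are
defined over the field of constants $\CC\subset K$. So the coefficients can be
taken in that field. Subtract from $\Phi$ the corresponding combination of the
constraints from 6.3. The result is a local constraint of smaller degree, and
the theorem follows by induction. \qed

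\medskip

{\bf 8.4.} {\em Remarks.} (a) The last proof uses only the invertibility of
all $k+\mu+1/2$, the Virasoro constraints, one simple eigenvalue of
$E\bullet$, and the density of $\Gamma$. It applies equally to the potential
that \cite{Gi} assigns to an abstract semisimple Frobenius manifold with these
properties. For simple singularities $\Gamma$ is a finite Weyl group. Its
invariants of higher degree are what leaves room in 7.1 for the constraints of
\cite{BM}.

(b) The results above are completeness statements, more modest than the
Virasoro conjecture itself, and they leave several cases open. We have not
classified constraints of non-semisimple targets. In odd dimensions the
operator $\sD$ is not invertible, Definition 6.2 does not apply, and we have
proved only Theorem 4.1. Finally, every left multiple of a constraint is a
constraint, so locality cannot simply be dropped from 6.4. We do not know
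whether all constraints of $\CC P^2$ lie in the closed left ideal generated by
the Virasoro operators.

\end{document}
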